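\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathcal{N}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\MA}{\mathsf{MA}}

\begin{document}

\title{Measures, cubes and fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E35, 03E17, 28A60, 46B26}
\keywords{Haydon's problem, Maharam type, Radon measures, Tychonoff cubes, additivity of measure, Pe\l czy\'nski's conjecture, fibers}

\begin{abstract}
Haydon's problem asks whether a compact space carrying a measure of Maharam type $\kappa$ can be mapped continuously onto $[0,1]^\kappa$. We give an exact criterion for $\kappa=\omega_1$, the one regular cardinal for which none was known. We show that Martin's Axiom in Fremlin's positive solution can be replaced by $\add(\N)>\omega_1$, while the other cardinals of Cicho\'n's diagram do not suffice, even jointly. The inequality $\add(\N)>\omega_1$ is equivalent to the version of the problem for almost every fiber of a mapping into a metric space. Finally, it is consistent that the answer is positive for all $\kappa\le\beth_\omega$ at once. Without large cardinals this range cannot be extended.
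\end{abstract}

\maketitle

\section{Introduction}

We say that a compact space has property $A(\kappa)$ if it admits a continuous surjection onto $[0,1]^\kappa$, and that it has property $M(\kappa)$ if it carries a homogeneous Radon measure of Maharam type at least $\kappa$. Thus $M(\omega_1)$ means that the space carries a non-separable measure. It is well known that $A(\kappa)$ implies $M(\kappa)$. If the converse holds for all compact spaces, then $\kappa$ has \emph{Haydon's property}, and we write $H(\kappa)$.

The problem of which cardinals have this property goes back to Haydon \cite{Ha77}, who proved for instance $H(\mathfrak c^+)$. The case $\kappa=\omega$ is classical: a space with an atomless measure is not scattered. Plebanek \cite{Pl} showed that if $\mathrm{cf}(\kappa)\ge\omega_2$, then $H(\kappa)$ holds if and only if $\kappa$ is a precaliber of measure algebras.

The cardinal $\omega_1$ behaves differently. Haydon \cite{Ha78} and Kunen \cite{Ku} refuted $H(\omega_1)$ under $\mathsf{CH}$. By \cite{KvM} it fails whenever $\omega_1$ is not a precaliber of measure algebras, that is, whenever Martin's Axiom for measure algebras, $\MA_{\omega_1}(\mathrm{ma})$, fails. By \cite{Pl} it also fails if some $\omega_1$ null subsets of $2^{\omega_1}$ together meet every perfect set, and this is compatible with $\MA_{\omega_1}(\mathrm{ma})$. In the other direction, Fremlin \cite{Fr} derived $H(\omega_1)$ from $\MA_{\omega_1}$ (see also \cite[\S 531]{MT}).

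These results do not say what $H(\omega_1)$ is equivalent to, or how much of Martin's Axiom it needs. They also do not say whether Haydon's property can hold for all $\kappa\le\mathfrak c$: under Martin's Axiom it fails at $\mathfrak c$, and in the random model it fails at $\omega_1$. We answer these questions as follows. Here $\N$ is the ideal of null subsets of $2^\omega$.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}[(a)]
\item $H(\omega_1)$ holds if and only if for every family of $\omega_1$ null subsets of $2^{\omega_1}$ there is a compact set with $A(\omega_1)$ disjoint from all of them.
\item If $\add(\N)>\omega_1$, then $H(\omega_1)$ holds.
\item It is consistent that $H(\omega_1)$ fails although $\MA_{\omega_1}$ holds both for $\sigma$-centered posets and for measure algebras.
\item It is consistent that $H(\kappa)$ holds for every infinite $\kappa\le\beth_\omega$.
\end{enumerate}
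\end{thm}

Part (a) is proved in Section \ref{criterion}. There we also show that $H(\omega_1)$, a statement about compact spaces, has a consequence for all real Banach spaces $E$: if $E^*$ contains $L_1(2^{\omega_1})$, then $E$ contains $\ell_1(\omega_1)$. This is the case $\omega_1$ of Pe\l czy\'nski's conjecture \cite{Pe}. It is false under $\mathsf{CH}$ \cite{Ha78} and was known to be true under Martin's Axiom with $\neg\mathsf{CH}$ (see \cite{Ar}, \cite{ABZ}).

Part (b) is proved in Section \ref{cubes}. The idea is to color $\omega_1$ with countably many colors in such a way that the given null sets hardly notice when coordinates of the same color are identified. A single random real then produces a whole subcube of $2^{\omega_1}$ missing these sets.

Our starting point was the paper of Borodulin-Nadzieja \cite{BN} on continuous mappings into metric spaces. He proved, for zerodimensional spaces and under $\MA_{\omega_1}(\mathrm{ma})$, that $M(\omega_1)$ passes to some fiber, and he asked whether $\cov(\N)>\omega_1$ is enough. In Section \ref{fibers} we note that it is. We then show that $\add(\N)>\omega_1$ is exactly what is needed for \emph{almost every} fiber to have $A(\omega_1)$.

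Parts (c) and (d) are proved in Section \ref{examples}. In the model for (c) all cardinals of Cicho\'n's diagram except $\add(\N)$ equal $\mathfrak c=\omega_2$, and any $\omega_1$ null sets miss a common perfect set. So $\add(\N)$ is the only cardinal of the diagram which can be used in (b), and Plebanek's theorem cannot be reversed. The bound in (d) is the best one available without large cardinals. Indeed, if $2^{\beth_\omega}=\beth_\omega^+$, then $\beth_\omega^+$ is not a precaliber of measure algebras (\cite{AT}, see also \cite{DP}), and so $H(\beth_\omega^+)$ fails.

\section{Null sets and independent families}\label{criterion}

All compact spaces are Hausdorff and all measures are Radon probabilities. The standard measure on $2^\kappa$ is denoted by $\lambda_\kappa$, or by $\lambda$ if $\kappa$ is clear. By Kakutani's theorem it is inner regular with respect to \emph{zero sets}, the closed sets depending on countably many coordinates. By Maharam's theorem the measure algebra of a homogeneous measure of infinite type $\theta$ is isomorphic to that of $\lambda_\theta$.

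For a finite partial function $\sigma$ we write $[\sigma]$ for the set of its total extensions. A set $C\subseteq2^\kappa$ \emph{shatters} $X\subseteq\kappa$ if its projection to $2^X$ is onto. Consider the following statement.
\begin{quote}
$C(\kappa)$: Suppose that for each $\xi<\kappa$ we are given closed sets $D_{\xi,0}\subseteq D_{\xi,1}\subseteq\dots\subseteq 2^\kappa$ with $\lim_n\lambda(D_{\xi,n})=1$. Then there are $X\subseteq\kappa$ of size $\kappa$ and numbers $n(\xi)$ such that $\bigcap_{\xi\in X}D_{\xi,n(\xi)}$ shatters $X$.
\end{quote}

\begin{thm}\label{equiv}
The following are equivalent:
\begin{enumerate}
\item $H(\omega_1)$;
\item for all null sets $N_\xi\subseteq2^{\omega_1}$, $\xi<\omega_1$, there is a compact set $C\subseteq2^{\omega_1}\setminus\bigcup_\xi N_\xi$ with $A(\omega_1)$;
\item $C(\omega_1)$.
\end{enumerate}
They imply Pe\l czy\'nski's conjecture for $\omega_1$.
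\end{thm}

We need two lemmas. The first is a Baire category argument of a kind familiar from the theory of mappings onto cubes.

\begin{lem}\label{selection}
Let $L$ be compact, let $|Y|=\omega_1$ and let $\varphi\colon L\to2^Y$ be a continuous surjection. For $\alpha\in Y$ and $i\in\{0,1\}$ let $\mathcal Z^i_\alpha$ be a countable family of closed sets covering $\{z\in L\colon\varphi(z)(\alpha)=i\}$. Then there are an uncountable $X\subseteq Y$ and sets $Z^i_\alpha\in\mathcal Z^i_\alpha$ such that
\[ \bigcap_{\alpha\in X}Z_\alpha^{x(\alpha)}\ne\emptyset \quad\text{for every } x\in2^X. \]
\end{lem}

\begin{proof}
Passing to a closed subspace, we may assume that $\varphi$ is irreducible. Then every nonempty open subset of $L$ contains a set of the form $\varphi^{-1}[\sigma]$.

Fix $\alpha$. By the Baire category theorem some $Z^0_\alpha\in\mathcal Z^0_\alpha$ contains a set $\varphi^{-1}[\sigma\cup\{(\alpha,0)\}]$, where $\alpha\notin\dom(\sigma)$. Repeating the argument inside $\varphi^{-1}[\sigma\cup\{(\alpha,1)\}]$, we find $Z^1_\alpha\in\mathcal Z^1_\alpha$ and $\sigma_\alpha\supseteq\sigma$ such that $\alpha\notin\dom(\sigma_\alpha)$ and
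\[ \varphi^{-1}[\sigma_\alpha\cup\{(\alpha,i)\}]\subseteq Z^i_\alpha \quad\text{for } i=0,1. \]
Choose an uncountable $X$ such that the sets $\{\alpha\}\cup\dom(\sigma_\alpha)$, $\alpha\in X$, form a $\Delta$-system whose root misses $X$, and such that the functions $\sigma_\alpha$ agree on the root. Then $\tau=\bigcup_{\alpha\in X}\sigma_\alpha$ is a function with domain disjoint from $X$. If $x\in2^X$, then any $z$ with $\varphi(z)\supseteq\tau\cup x$ lies in the required intersection.
\end{proof}

We will use the following well-known consequence.

\begin{cor}\label{shatter}
A closed set $K\subseteq2^{\omega_1}$ has $A(\omega_1)$ if and only if it shatters an uncountable set.
\end{cor}

\begin{proof}
The ``if'' part holds because $2^{\omega_1}$ has $A(\omega_1)$. If $K$ has $A(\omega_1)$, then there are a closed $L\subseteq K$ and a continuous surjection $\varphi\colon L\to2^{\omega_1}$. The function $z\mapsto\varphi(z)(\alpha)$ depends on a finite set $s_\alpha$ of coordinates. Let $\mathcal Z^i_\alpha$ consist of the nonempty sets $L\cap[\tau]$, $\tau\in2^{s_\alpha}$, on which this function equals $i$, and apply Lemma \ref{selection}. For $\alpha\in X$ some coordinate $\gamma_\alpha\in s_\alpha$ takes opposite constant values on $Z^0_\alpha$ and $Z^1_\alpha$. The conclusion of the lemma shows that the $\gamma_\alpha$ are distinct and that $K$ shatters $\{\gamma_\alpha\colon\alpha\in X\}$.
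\end{proof}

Let $r_\xi(x)=(-1)^{x(\xi)}$ be the Rademacher functions.

\begin{lem}\label{independent}
Assume $C(\kappa)$ and let $\theta\ge\kappa$. Let $\mathcal G\subseteq L_\infty(\lambda_\theta)$ be a family whose closure in measure contains every $r_\xi$. Then there are $g_\xi\in\mathcal G$, $\xi\in X$, where $|X|=\kappa$, such that
\[ \lambda\{x\colon \varepsilon_\xi g_\xi(x)>1/2\text{ for all }\xi\in F\}>0 \]
for every finite $F\subseteq X$ and all signs $\varepsilon_\xi=\pm1$.
\end{lem}

\begin{proof}
Choose $g_{\xi,m}\in\mathcal G$ with $\lambda\{|g_{\xi,m}-r_\xi|\ge1/2\}<2^{-m}$. Each of them is equivalent to a function of countably many coordinates. So there is $\Gamma\subseteq\theta$ of size $\kappa$ such that $g_{\xi,m}$ depends on $\Gamma$ whenever $\xi\in\Gamma$, and we may assume that $\theta=\kappa$.

Let $\rho$ be a lifting of $\lambda_\kappa$ and put $a^\varepsilon_{\xi,m}=\{\varepsilon g_{\xi,m}>1/2\}$. Choose closed sets
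\[ E_{\xi,m}\subseteq\bigcup_{\varepsilon=\pm1}\big(\{r_\xi=\varepsilon\}\cap\rho(a^\varepsilon_{\xi,m})\big) \]
of measure greater than $1-2^{-m}$. Apply $C(\kappa)$ to $D_{\xi,n}=\bigcap_{m\ge n}E_{\xi,m}$ and put $g_\xi=g_{\xi,n(\xi)}$ for $\xi\in X$. Given $F$ and the signs, take $x\in\bigcap_{\xi\in X}D_{\xi,n(\xi)}$ with $r_\xi(x)=\varepsilon_\xi$ for $\xi\in F$. Then
\[ x\in\bigcap_{\xi\in F}\rho\big(a^{\varepsilon_\xi}_{\xi,n(\xi)}\big)=\rho\Big(\bigcap_{\xi\in F}a^{\varepsilon_\xi}_{\xi,n(\xi)}\Big). \]
Since $\rho$ sends null sets to the empty set, the intersection has positive measure.
\end{proof}

\begin{prop}\label{CimpliesH}
For every infinite $\kappa$, $C(\kappa)$ implies $H(\kappa)$.
\end{prop}

\begin{proof}
Let $\mu$ be a homogeneous measure of type $\theta\ge\kappa$ on $K$. Identify $L_\infty(\mu)$ with $L_\infty(\lambda_\theta)$ and apply Lemma \ref{independent} to the continuous functions on $K$. By compactness, the signs of the functions $g_\xi$ define a continuous mapping of the closed set
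\[ \{z\in K\colon|g_\xi(z)|\ge1/2\text{ for all }\xi\in X\} \]
onto $\{-1,1\}^X$. Hence this set maps onto $[0,1]^\kappa$, and by Tietze's theorem so does $K$.
\end{proof}

The space used in the first step of the next proof is modeled on those of Kunen \cite{Ku} and Plebanek \cite{Pl}.

\begin{proof} (of Theorem \ref{equiv})
$(1)\Rightarrow(2)$. Using Lusin's theorem, choose by induction closed sets
\[ F_\xi\subseteq\{x\colon x(\xi)=1\}\setminus\bigcup_{\eta\le\xi}N_\eta \]
such that $\lambda(F_\xi)>2/5$ and the characteristic functions $1_{F_\eta}$, $\eta<\xi$, are continuous on $F_\xi$. Define $\psi\colon2^{\omega_1}\to2^{\omega_1}$ by $\psi(x)(\xi)=1_{F_\xi}(x)$, and let $K$ be the closure of the range of $\psi$. The formula $\mu(W)=\lambda(\psi^{-1}[W])$, for clopen $W$, determines a measure on $K$. It is non-separable, since $\lambda(F_\xi\bigtriangleup F_\eta)\ge3/10$ for $\xi\ne\eta$.

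By (1) and Corollary \ref{shatter}, $K$ shatters an uncountable set $X$. So every finite partial function from $X$ to $2$ is extended by some $\psi(x)$. Split $X$ into uncountable sets $X_0$, $X_1$ and put
\[ C=\bigcap_{\xi\in X_0}F_\xi. \]
Since $X_0$ is unbounded, $C$ misses every $N_\eta$ and $\psi$ is continuous on $C$. Let $\sigma$ be a finite partial function on $X_1$ and take $\zeta\in X_0$ above its domain. The set $\{x\in F_\zeta\colon\psi(x)\supseteq\sigma\}$ is closed, and together with the sets $F_\xi$, $\xi\in X_0$, it forms a centered family. So it meets $C$. Hence the compact set $\psi[C]$ shatters $X_1$, and $C$ has $A(\omega_1)$.

$(2)\Rightarrow(3)$. Apply (2) to the null sets $2^{\omega_1}\setminus\bigcup_nD_{\xi,n}$. By Corollary \ref{shatter} the resulting set $C$ shatters an uncountable set $Y$. Apply Lemma \ref{selection} to the projection $C\to2^Y$ and the families
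\[ \mathcal Z^i_\xi=\big\{\{x\in C\cap D_{\xi,n}\colon x(\xi)=i\}\colon n\in\omega\big\}. \]
Take $n(\xi)$ so large that $Z^0_\xi\cup Z^1_\xi\subseteq D_{\xi,n(\xi)}$. Then $\bigcap_{\xi\in X}D_{\xi,n(\xi)}$ shatters $X$.

$(3)\Rightarrow(1)$ is Proposition \ref{CimpliesH}.

Finally, assume (3). Let $T\colon L_1(\lambda_{\omega_1})\to E^*$ be a bounded operator with $\|Th\|\ge\|h\|$ for all $h$. Let $S\colon E\to L_\infty(\lambda_{\omega_1})$ be the restriction of $T^*$, and let $\mathcal G$ be the image under $S$ of the unit ball of $E$. For each $h$ we have $\sup_{g\in\mathcal G}\int gh=\|Th\|\ge\|h\|$. By the Hahn--Banach theorem the weak$^*$ closure of $\mathcal G$ contains the unit ball of $L_\infty$. As $\mathcal G$ is convex, so does its norm closure in $L_2$. Lemma \ref{independent} gives $\omega_1$ vectors $e_\xi$ in the unit ball of $E$ such that
\[ \|S\|\,\Big\|\sum t_\xi e_\xi\Big\|\ge\Big\|\sum t_\xi Se_\xi\Big\|_\infty\ge\frac12\sum|t_\xi| \]
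for all finite linear combinations. They span a copy of $\ell_1(\omega_1)$.
\end{proof}

\section{Cubes avoiding null sets}\label{cubes}

A \emph{subcube} of $2^{\omega_1}$ is a set obtained by fixing the values of all coordinates outside some set $X$. Its \emph{dimension} is $|X|$.

\begin{thm}\label{additivity}
Assume $\add(\N)>\omega_1$. Then for every family of $\omega_1$ null subsets of $2^{\omega_1}$ there is a subcube of dimension $\omega_1$ disjoint from all of them. Consequently, $H(\omega_1)$ and Pe\l czy\'nski's conjecture for $\omega_1$ hold.
\end{thm}

For $\pi\colon\omega_1\to\omega$ and a finite $s\subseteq\omega_1$ let $d_\pi(s)=|s|-|\pi[s]|$. Note that $s\subseteq s'$ implies $d_\pi(s)\le d_\pi(s')$. The proof passes through the following principle.
\begin{quote}
$(S)$: For all finite sets $s_{\xi,n}\subseteq\omega_1$, where $\xi<\omega_1$ and $n\in\omega$, there is $\pi\colon\omega_1\to\omega$ such that for each $\xi$ we have $d_\pi(s_{\xi,n})\le n$ for all but finitely many $n$.
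\end{quote}

We use two standard facts (see \cite[Section 2.3]{BJ}). The first is that $\add(\N)\le\mathfrak b$. The second is Bartoszy\'nski's theorem: given fewer than $\add(\N)$ functions $f\in\omega^\omega$, there are sets $T_n$ with $|T_n|\le n$ such that each of these functions satisfies $f(n)\in T_n$ for all but finitely many $n$. We apply it to initial segments of reals, as is done in the study of null-additive sets \cite{Sh}.

\begin{lem}\label{coloring}
If $\add(\N)>\omega_1$, then $(S)$ holds.
\end{lem}

\begin{proof}
Fix distinct points $u_\alpha\in2^\omega$, $\alpha<\omega_1$. Since $\mathfrak b>\omega_1$, there is an increasing sequence $(k_n)$ such that for each $\xi$ and all large $n$ the mapping $\alpha\mapsto u_\alpha|k_n$ is injective on $s_{\xi,n}$. By Bartoszy\'nski's theorem there are sets $T_n\subseteq2^{k_n}$ with $|T_n|\le n$ and numbers $m(\alpha)$ such that $u_\alpha|k_n\in T_n$ for all $n\ge m(\alpha)$. Put
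\[ \pi(\alpha)=u_\alpha|k_{m(\alpha)}. \]
This function has countable range, which we identify with a subset of $\omega$.

Suppose that $\alpha\mapsto u_\alpha|k_n$ is injective on a finite set $s$. If $m(\alpha)\le n$, then $u_\alpha|k_n\in T_n$, so there are at most $n$ such $\alpha\in s$. If $m(\alpha)>n$, then $\pi(\alpha)$ extends $u_\alpha|k_n$, so $\pi$ is injective on the remaining part of $s$. Hence $d_\pi(s)\le n$.
\end{proof}

\begin{prop}\label{subcube}
Assume $(S)$ and $\cov(\N)>\omega_1$. Then for all null sets $N_\xi\subseteq2^{\omega_1}$, $\xi<\omega_1$, there is a subcube of dimension $\omega_1$ disjoint from $\bigcup_\xi N_\xi$.
\end{prop}

\begin{proof}
Each $N_\xi$ is contained in complements of zero sets of arbitrarily small measure. So there is a sequence of clopen sets with summable measures which covers every point of $N_\xi$ infinitely often. Grouping its terms, we obtain clopen sets $U_{\xi,n}$ such that
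\[ \lambda(U_{\xi,n})\le8^{-n} \quad\text{and}\quad N_\xi\subseteq\bigcap_m\bigcup_{n\ge m}U_{\xi,n}. \]
Let $s_{\xi,n}$ be a finite set on which $U_{\xi,n}$ depends, and let $\pi$ be given by $(S)$. Choose $j$ such that $X=\pi^{-1}(j)$ is uncountable. For $y\in2^\omega$ consider the subcube
\[ Q_y=\{x\in2^{\omega_1}\colon x(\alpha)=y(\pi(\alpha))\text{ for all }\alpha\notin X\}. \]

Fix $\xi$ and $n$ with $d_\pi(s_{\xi,n})\le n$. Choose $t\subseteq s_{\xi,n}$ containing exactly one element of each color in $\pi[s_{\xi,n}]\setminus\{j\}$. Then $t\cap X=\emptyset$ and $|s_{\xi,n}\setminus t|\le n+1$. Therefore the projection $V$ of $U_{\xi,n}$ to $2^t$ has measure at most $2^{n+1}8^{-n}$. If $Q_y$ meets $U_{\xi,n}$, then $(y\circ\pi)|t\in V$. Since $\pi$ is injective on $t$, the mapping $y\mapsto(y\circ\pi)|t$ preserves measure, and so
\[ \lambda_\omega\{y\colon Q_y\cap U_{\xi,n}\ne\emptyset\}\le2\cdot4^{-n}. \]
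By the Borel--Cantelli lemma, $\{y\colon Q_y\cap N_\xi\ne\emptyset\}$ is a null subset of $2^\omega$. As $\cov(\N)>\omega_1$, some $y$ lies outside all these sets, and $Q_y$ is as required.
\end{proof}

\begin{proof} (of Theorem \ref{additivity})
Since $\cov(\N)\ge\add(\N)$, the first assertion follows from Lemma \ref{coloring} and Proposition \ref{subcube}. A subcube of dimension $\omega_1$ has $A(\omega_1)$, so the rest follows from Theorem \ref{equiv}.
\end{proof}

\section{Fibers which map onto cubes}\label{fibers}

In this section $f\colon K\to M$ is a continuous mapping of a compact space into a compact metric space. We write $f\mu$ for the image of a measure $\mu$ under $f$.

\begin{thm}\label{fiberthm}
\leavevmode
\begin{enumerate}[(a)]
\item $\cov(\N)>\omega_1$ if and only if, whenever $K$ has $M(\omega_1)$, every $f\colon K\to M$ has a fiber with $M(\omega_1)$.
\item $\add(\N)>\omega_1$ if and only if for every $f\colon K\to M$ and every homogeneous non-separable measure $\mu$ on $K$ the fiber $f^{-1}(t)$ has $A(\omega_1)$ for $f\mu$-almost every $t$.
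\end{enumerate}
\end{thm}

The next lemma refines the argument of \cite[Section 2]{BN}. The space used in the proof of the theorem is a variant of the Kunen-type example from \cite[Section 4]{BN}.

\begin{lem}\label{nullfibers}
Let $\mu$ be a homogeneous non-separable measure on $K$. There are $\omega_1$ many $f\mu$-null sets such that $f^{-1}(t)$ has $M(\omega_1)$ for every $t\in M$ outside their union.
\end{lem}

\begin{proof}
Put $\nu=f\mu$. Let $(\mathcal P_n)$ be a refining sequence of finite Borel partitions of $M$ with mesh tending to $0$, and let $P_n(t)$ be the member of $\mathcal P_n$ containing $t$. Outside a null set all $P_n(t)$ have positive measure. For such $t$ let $\mu_{t,n}$ be the normalized restriction of $\mu$ to $f^{-1}[P_n(t)]$.

Identify the measure algebra of $\mu$ with that of $\lambda_\theta$, where $\theta\ge\omega_1$. The sets $f^{-1}[P]$, $P\in\bigcup_n\mathcal P_n$, depend on countably many coordinates. Using $\omega_1$ of the other coordinates, we get Borel sets $B_\alpha\subseteq K$ such that
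\[ \mu_{t,n}(B_\alpha\bigtriangleup B_\beta)=1/2 \quad\text{for }\alpha<\beta<\omega_1 \]
whenever $\mu_{t,n}$ is defined. Choose continuous $g_{\alpha,k}\colon K\to[0,1]$ with $\int|g_{\alpha,k}-1_{B_\alpha}|\,d\mu<2^{-k}$. By the martingale convergence theorem,
\[ h_{\alpha,k}(t)=\lim_n\int|g_{\alpha,k}-1_{B_\alpha}|\,d\mu_{t,n} \]
exists almost everywhere and $\int h_{\alpha,k}\,d\nu<2^{-k}$. So there is a null set $N_\alpha$ such that for $t\notin N_\alpha$ all $\mu_{t,n}$ are defined and $h_{\alpha,k}(t)<1/8$ for some $k$.

Let $t\notin\bigcup_\alpha N_\alpha$, and for each $\alpha$ put $g_\alpha=g_{\alpha,k}$ with such a $k$. Let $\mu_t$ be a weak$^*$ cluster point of $(\mu_{t,n})_n$. It is concentrated on $f^{-1}(t)$. If $\alpha\ne\beta$, then $\int|g_\alpha-g_\beta|\,d\mu_{t,n}\ge1/4$ for all large $n$, and hence $\int|g_\alpha-g_\beta|\,d\mu_t\ge1/4$. Thus $\mu_t$ is non-separable.
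\end{proof}

\begin{proof} (of Theorem \ref{fiberthm})
For any measure on a compact metric space, the union of fewer than $\cov(\N)$ null sets is not the whole space, and the union of fewer than $\add(\N)$ null sets is null. So the ``only if'' parts follow from Lemma \ref{nullfibers} and Theorem \ref{additivity}.

For the converses, let $N_\alpha\subseteq2^\omega$, $\alpha<\omega_1$, be null sets. Choose closed $F_\alpha\subseteq2^\omega\setminus\bigcup_{\beta\le\alpha}N_\beta$ such that $\lambda(F_{\delta+n})>1-2^{-n}$ for every limit $\delta$ and $n\in\omega$. Let
\[ K=\{(t,x)\in2^\omega\times2^{\omega_1}\colon\text{for each }\alpha,\ x(\alpha)=0\text{ or }t\in F_\alpha\} \]
and $f(t,x)=t$. The space $K$ is compact, and $f^{-1}(t)$ is metrizable for every $t\in\bigcup_\alpha N_\alpha$.

Let $\mu$ be the following measure on $K$. The point $t$ has distribution $\lambda$. Given $t$, the values $x(\alpha)$ with $t\in F_\alpha$ are independent fair coins, and the other values are $0$. Then $f\mu=\lambda$. We check that $\mu$ is homogeneous of type $\omega_1$. Its type is at most the weight of $K$, which is $\omega_1$. Let $\mu(B)>0$. We may assume that $B$ depends only on $t$ and on coordinates below some $\gamma<\omega_1$. Fix $n$ with $2^{-n}<\mu(B)/2$. For distinct limit ordinals $\delta,\delta'>\gamma$ the coordinates $\delta+n$ and $\delta'+n$ differ on a subset of $B$ of measure at least $\mu(B)/4$. So $\mu$ is non-separable on $B$.

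If $\cov(\N)=\omega_1$, we can choose the sets $N_\alpha$ so that they cover $2^\omega$. If $\add(\N)=\omega_1$, we can choose them with non-null union. A metrizable compact space has neither $M(\omega_1)$ nor $A(\omega_1)$, so we are done.
\end{proof}

\section{Examples}\label{examples}

We now describe the models for parts (c) and (d) of Theorem \ref{main}. In the first one we use Kelley's intersection numbers \cite{Ke}. An indexed family of forcing conditions has \emph{intersection number at least} $\delta$ if every finite sequence of $N$ of its terms, repetitions allowed, has a subsequence of length at least $\delta N$ with a common lower bound.

\begin{example}\label{failure}
Failure of $H(\omega_1)$ together with $\MA_{\omega_1}(\sigma\text{-centered})$ and $\MA_{\omega_1}(\mathrm{ma})$.

Start with a model $V$ of $\mathsf{GCH}$. Let $\mathbb C$ consist of the functions $p$ with finite domain contained in $\omega_1\times\omega$ such that $p(\xi,n)$ is a clopen subset of $2^{\omega_1}$ which depends on coordinates below $\xi$ and has measure greater than $1-2^{-n}$. Put $q\le p$ if $\dom(q)\supseteq\dom(p)$ and $q(\xi,n)\subseteq p(\xi,n)$ on $\dom(p)$. Like any finite support product of countable posets, $\mathbb C$ is ccc. For a generic $G$ put
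\[ E_{\xi,n}=\bigcap\{p(\xi,n)\colon p\in G,\ (\xi,n)\in\dom(p)\}. \]
This is a closed set of measure at least $1-2^{-n}$. We interpret it by the same formula in larger models. Call a finite $\Gamma\subseteq\omega_1$ \emph{$n$-good} if $\bigcap_{\xi\in\Gamma}E_{\xi,n}$ shatters $\Gamma$. By compactness this notion is absolute.
\medskip

\noindent\textbf{Claim 1.} In $V[G]$, for every $n$, every uncountable $Y\subseteq\omega_1$ and every rational $\delta>0$, there is a finitely supported probability $w$ on $Y$, with rational values, such that $w(\Gamma)<\delta$ for every $n$-good $\Gamma$.
\medskip

Let $p$ force that $\dot Y$ is uncountable. Find an uncountable $Z\subseteq\omega_1$ and conditions $p_\xi\le p$, $\xi\in Z$, with $p_\xi\Vdash\xi\in\dot Y$ and $(\xi,n)\in\dom(p_\xi)$. We may assume that their domains form a $\Delta$-system, that they agree on its root, and that no $(\xi,n)$ with $\xi\in Z$ is in the root. We may also assume that for a fixed $\varepsilon>0$
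\[ \lambda(p_\xi(\xi,n))>1-2^{-n}+\varepsilon \quad\text{for all }\xi\in Z. \]
Choose an integer $L>2/\delta$, then a power of two $J\ge2$ with $L/J\le\varepsilon$, and then $m$ with $(1-1/J)^m<\delta/2$.

Pick finite sets $I_0,\dots,I_{L-1}\subseteq Z$ one after another, each lying above the previous ones, with
\[ 2^{|I_l|}\ge J \quad\text{and}\quad 2^{\delta|I_l|/2}\ge m. \]
To each $\xi\in I_l$ attach a tuple $(R^\xi_k)_{k<l}$, where $R^\xi_k\subseteq2^{I_k}$ has measure exactly $1/J$. Taking $|I_l|$ to be a multiple of the number of such tuples, we can use each tuple equally often.

Let $q$ be the union of the conditions $p_\xi$, $\xi\in\bigcup_lI_l$, with the following change: for $\xi\in I_l$ remove from the value at $(\xi,n)$ all $x$ such that $x|I_k\in R^\xi_k$ for some $k<l$. The removed set depends on coordinates below $\xi$ and has measure at most $L/J\le\varepsilon$. So $q$ is a condition below all these $p_\xi$. Let $w$ give mass $1/L$ to each $I_l$, spread uniformly.

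Assume that $q\in G$, and suppose that $\Gamma$ is $n$-good and $w(\Gamma)\ge\delta$. Since $1/L<\delta/2$, there are $k<l$ such that
\[ |\Gamma\cap I_k|\ge\delta|I_k|/2 \quad\text{and}\quad |\Gamma\cap I_l|\ge\delta|I_l|/2. \]
The set $\bigcap_{\xi\in\Gamma}E_{\xi,n}$ shatters $\Gamma\cap I_k$, so its projection to $2^{I_k}$ contains $m$ distinct points. For $\xi\in\Gamma\cap I_l$ none of these points is in $R^\xi_k$. But among the subsets of $2^{I_k}$ of measure $1/J$, the proportion missing $m$ given points is at most $(1-1/J)^m$. Hence $|\Gamma\cap I_l|<\delta|I_l|/2$, a contradiction. By density, Claim 1 follows.
\medskip

Over $V[G]$ let $\mathbb P$ be a finite support iteration of length $\omega_2$ whose iterands are $\sigma$-centered posets of size at most $\omega_1$ and, cofinally often, the measure algebra of $\lambda_{\omega_1}$. With the usual bookkeeping the final model satisfies $\mathfrak c=\omega_2$ and $\MA_{\omega_1}(\sigma\text{-centered})$. In this model $2^{\omega_1}$ is not the union of $\omega_1$ null sets, which is equivalent to $\MA_{\omega_1}(\mathrm{ma})$ (see \cite{KvM}).
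\medskip

\noindent\textbf{Claim 2.} Every uncountable indexed family of conditions in $\mathbb P$ has an uncountable subfamily with positive intersection number.
\medskip

We prove this for all initial segments of the iteration, by induction. Each iterand is a union of sets $Q_k$, $k\ge1$, where $Q_k$ has intersection number at least $1/k$. For a measure algebra take the elements of measure at least $1/k$.

At a successor step, let conditions $(p_\xi,\dot q_\xi)$ be given. Strengthening and refining, we may assume that $p_\xi\Vdash\dot q_\xi\in\dot Q_k$ for a fixed $k$ and that the family $(p_\xi)$ has intersection number at least $\delta>0$. Given $N$ terms, first find a common lower bound of at least $\delta N$ of their first coordinates. Then extend it to decide which of the corresponding second coordinates, at least $\delta N/k$ in number, have a common lower bound. So the intersection number is at least $\delta/k$.

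At a limit step, refine the supports to a $\Delta$-system and apply the inductive hypothesis to an initial segment containing the root. The remaining parts of the conditions have disjoint supports and can be amalgamated. This proves Claim 2.
\medskip

Suppose now that $C(\omega_1)$ holds in the final model, and apply it to $D_{\xi,n}=\bigcap_{m\ge n}E_{\xi,m}$. We get a number $n$ and an uncountable set $X$ all of whose finite subsets are $n$-good. Let $q\in\mathbb P$ force this about $n$ and $\dot X$. In $V[G]$ there are an uncountable $Y$ and conditions $q_\xi\le q$, $\xi\in Y$, with $q_\xi\Vdash\xi\in\dot X$. By Claim 2 we may assume that they have intersection number at least some rational $\delta>0$. Take $w$ from Claim 1 and list the conditions with multiplicities proportional to $w$. We obtain a finite $\Gamma$ with $w(\Gamma)\ge\delta$ such that the $q_\xi$, $\xi\in\Gamma$, have a common lower bound. This bound forces $\Gamma\subseteq\dot X$, so $\Gamma$ is $n$-good, which contradicts the choice of $w$. By Theorem \ref{equiv}, $H(\omega_1)$ fails.

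In this model the additivity of category and $\cov(\N)$ equal $\omega_2$, and hence so do all cardinals of Cicho\'n's diagram except $\add(\N)$. Moreover, any null sets $N_\xi\subseteq2^{\omega_1}$, $\xi<\omega_1$, miss a common perfect set. Indeed, take $U_{\xi,n}$ and $s_{\xi,n}$ as in the proof of Proposition \ref{subcube}. Since $\mathfrak b>\omega_1$, there is an infinite $X\subseteq\omega$ such that for each $\xi$ we have $|X\cap s_{\xi,n}|\le n$ for all large $n$. For such $n$ the points agreeing outside $X$ with some point of $U_{\xi,n}$ form a set of measure at most $2^n8^{-n}$. So the points agreeing outside $X$ with some point of $N_\xi$ form a null set. Take $x$ outside these $\omega_1$ null sets. The subcube of points agreeing with $x$ outside $X$ is as required.
\end{example}

\begin{example}\label{all}
Haydon's property for all infinite $\kappa\le\beth_\omega$.

Let $V$ satisfy Martin's Axiom, $\mathfrak c=\omega_2$ and $2^{\omega_k}=\omega_{k+1}$ for $1\le k<\omega$. Add $\omega_2$ random reals by forcing with a measure algebra. In the extension $\mathfrak c=\cov(\N)=\omega_2$ and $\beth_\omega=\omega_\omega$. We already know $H(\omega)$.

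We first check that $(S)$ holds in the extension. Let $\dot s_{\xi,n}$ be names for finite subsets of $\omega_1$. In $V$ choose finite sets $t_{\xi,n}$ such that the Boolean value of ``$\dot s_{\xi,n}\not\subseteq t_{\xi,n}$'' has measure less than $2^{-n}$. By the Borel--Cantelli lemma it is forced that for each $\xi$ we have $\dot s_{\xi,n}\subseteq t_{\xi,n}$ for all large $n$. Since $\add(\N)>\omega_1$ in $V$, Lemma \ref{coloring} gives a coloring $\pi$ for the sets $t_{\xi,n}$. As $d_\pi$ is monotone, $\pi$ also works for the sets $\dot s_{\xi,n}$. Now $H(\omega_1)$ follows from Proposition \ref{subcube} and Theorem \ref{equiv}.

For the larger cardinals we follow the known approach through precalibers (\cite{AT}, \cite{Pl}). We work in the extension and fix $\kappa$ with $\omega_2\le\kappa\le\omega_\omega$.
\medskip

\noindent\textbf{Claim.} If $Z_\xi\subseteq2^\kappa$, $\xi<\kappa$, are zero sets of measure at least $1/2$, then some point belongs to $Z_\xi$ for $\kappa$ many $\xi$.
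\medskip

Let $\kappa=\omega_2$. View the generic object as a sequence $(z_\beta)_{\beta<\omega_1}$ of points of $2^{\omega_2}$. Each $Z_\xi$ is coded in some $V[z_\beta\colon\beta<\gamma]$ with $\gamma<\omega_1$. The points $z_{\gamma+n}$, $n\in\omega$, are random and independent over this model, so one of them is in $Z_\xi$. Hence some $z_\beta$ lies in $Z_\xi$ for $\omega_2$ many $\xi$.

Let $\kappa=\omega_k$, where $3\le k<\omega$. Since $\omega_{k-1}^{\,\omega}<\omega_k$, there is a subfamily $\mathcal Z_k$ of size $\omega_k$ whose countable supports form a $\Delta$-system with root $R_k$. Since $\mathfrak c<\omega_k$, we may assume that all its members have the same projection $P_k$ to $2^{R_k}$. Call the part of a support outside the root its \emph{petal}. The petals are disjoint, so every point of $P_k$ extends to a point of $\bigcap\mathcal Z_k$.

Let $\kappa=\omega_\omega$. Choose $\mathcal Z_k$, $R_k$, $P_k$ as above for each $k\ge3$, and put $R=\bigcup_kR_k$. Discarding fewer than $\omega_k$ members of $\mathcal Z_k$, we may assume that its petals avoid $R$ and the supports of all members of $\mathcal Z_j$, $j<k$. Each $P_k$ has measure at least $1/2$, so some $z\in2^R$ satisfies $z|R_k\in P_k$ for infinitely many $k$. It extends to a point lying in $\bigcap\mathcal Z_k$ for all these $k$. This proves the Claim.
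\medskip

It remains to deduce $C(\kappa)$. Given the sets $D_{\xi,n}$, choose $n(\xi)$ with $\lambda(D_{\xi,n(\xi)})>3/4$. The points which lie in $D_{\xi,n(\xi)}$ for both values of the coordinate $\xi$ form a set of measure greater than $1/2$ which does not depend on $\xi$. It contains a zero set $Z_\xi$ of measure at least $1/2$ depending on a countable set $J_\xi$ with $\xi\notin J_\xi$. As $\kappa\ge\omega_2$, Hajnal's free set theorem \cite{Haj} gives $Y\subseteq\kappa$ of size $\kappa$ such that $J_\xi\cap Y=\emptyset$ for $\xi\in Y$. By the Claim there are $X\subseteq Y$ of size $\kappa$ and $x\in\bigcap_{\xi\in X}Z_\xi$. Every point agreeing with $x$ outside $X$ also lies in this intersection, so $\bigcap_{\xi\in X}D_{\xi,n(\xi)}$ shatters $X$. By Proposition \ref{CimpliesH}, $H(\kappa)$ holds.

In this model there is a non-null set of reals of size $\omega_1$, so $\add(\N)=\omega_1$. Thus the implication in Theorem \ref{main}(b) cannot be reversed, although its fiber version in Theorem \ref{fiberthm}(b) can.
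\end{example}

Our methods do not go past $\beth_\omega$, and we leave the following question open (cf. \cite[\S 525]{MT}). A positive answer would need $2^\theta>\theta^+$ for every strong limit cardinal $\theta$ of countable cofinality.

\begin{prob}
Is it consistent, relative to large cardinals, that every infinite cardinal has Haydon's property?
\end{prob}

\end{document}
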